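\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\hh}{\mathsf h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finite-energy Toda solutions]{Short Proofs of the Conical Singularity and Classification Theorems for Finite-Energy Toda Solutions}
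\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Li--Mu--Nie--Shi--Wei--Xu on the Toda system of an arbitrary complex simple Lie algebra. The first says that all components are conical at a puncture as soon as one of them has finite energy there. We derive it from the removable singularity theorem for subharmonic functions, without using holomorphic curves or integrability. The second is the Lin--Nie--Wei classification on the punctured plane, together with the Karmakar--Lin--Nie--Wei formulas for the energies and the exponents at infinity. We obtain it by gauging the Toda connection directly to a constant connection, applying Liouville's theorem once for each root height.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Fix a complex simple Lie algebra $\mathfrak g$, with rank $n$ and Cartan matrix $(c_{ij})$. A solution of the $\mathfrak g$-Toda system on a Riemann surface is an $n$-tuple of K\"ahler forms $\varphi_i$ such that, in every holomorphic coordinate $z$,
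\begin{equation}\label{eq:toda}
    \varphi_i=\frac{\ii}{2}e^{u_i}\dd z\wedge\dd\bar z,
    \qquad
    \Delta u_i=-4\sum_{j=1}^n c_{ij}e^{u_j},
    \qquad 1\leq i\leq n,
\end{equation}
where $\Delta=4\partial_z\partial_{\bar z}$ and the $u_i$ are smooth and real. The integral of $\varphi_i$ over a domain is called the energy of the $i$th component there.

Li--Mu--Nie--Shi--Wei--Xu \cite{LMNSWX} prove a local and a global theorem about solutions for which only one component is assumed to have finite energy. We reprove both, in full generality, by shorter and more elementary arguments.

\subsection{Conical singularities at a puncture}

\begin{definition}\label{def:conical}
Let $z$ be a holomorphic coordinate centered at a puncture. The form $\varphi_i$ has a \emph{conical singularity} there, with \emph{cone exponent} $\delta_i>0$, if $u_i-2(\delta_i-1)\log|z|$ has a finite limit as $z\to0$. Neither this condition nor $\delta_i$ depends on the choice of $z$.
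\end{definition}

For the Liouville equation, which is the case $n=1$, the passage from finite energy to a conical singularity goes back to Bryant \cite[Proposition~4]{Bryant}; see also Chou--Wan \cite{ChouWan}. For finite-energy solutions of type $A_n$, Jost--Lin--Wang \cite[Section~7]{JLW} use potential theory to find the logarithmic behavior at a puncture and to exclude the exponent $\delta_i=0$. Mu showed in his thesis that in type $A_n$ it is enough to assume finite energy of one component; see \cite[Section~1.1]{LMNSWX}. The statement for all types is \cite[Theorem~1.2]{LMNSWX}.

\begin{theorem}\label{thm:local}
Suppose that $u$ solves \eqref{eq:toda} on $\D^*=\{0<|z|<1\}$ and that some $e^{u_i}$ is integrable near $0$. Then all of $\varphi_1,\ldots,\varphi_n$ have conical singularities at $0$.
\end{theorem}

\subsection{Solutions on the punctured plane}

On $\C^*$, the solutions with a prescribed singular source at $0$ and finite energy in all components were classified by Lin--Wei--Ye \cite{LWY} in type $A_n$, by Ao--Lin--Wei \cite{ALW} in type $G_2$, by Nie \cite{NieBC} in types $B_n$ and $C_n$, and by Lin--Nie--Wei \cite{LNW} in general. Karmakar--Lin--Nie--Wei \cite[Theorems~1.1 and~1.2]{KLNW} computed the energies and the behavior at infinity. We use the formulation of these results given in \cite[Theorem~1.4]{LMNSWX}.

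For a solution $u$ on $\C^*$, put $\mathrm{En}_i(u)=\int_{\C^*}\varphi_i$. When $\varphi_i$ is conical at $\infty$, we denote its cone exponent there by $\delta_{\infty,i}(u)$.

\begin{definition}
Given $\delta\in(\R_{>0})^n$, we write $u\in\mathscr S_\delta$ if $u$ solves \eqref{eq:toda} on $\C^*$, has cone exponents $\delta_1,\ldots,\delta_n$ at $0$, and satisfies $\mathrm{En}_j(u)<\infty$ for some $j$. We write $u\in\mathscr R_\delta$ if, in addition, $u$ is a function of $|z|$.
\end{definition}

Denote by $G$ the adjoint group of $\mathfrak g$, by $K$ a maximal compact subgroup, and by $T$ a maximal torus of $K$. The Lie algebras of $K$, $T$ and the complexification $T_\C$ are $\mathfrak k$, $\mathfrak t$ and $\mathfrak h$, and we put $\mathfrak a=\ii\,\mathfrak t$. We fix simple roots $\alpha_i$, simple coroots $\hh_i\in\mathfrak a$ and fundamental weights $\omega_i$, with $c_{ij}=\alpha_i(\hh_j)$. The longest element of the Weyl group is $\kappa$; it satisfies $\kappa^2=1$. Define $A_\delta\in\mathfrak a$ and $M_\delta\in T$ by
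\[
    \alpha_i(A_\delta)=\delta_i\quad(1\leq i\leq n),
    \qquad M_\delta=\exp(2\pi\ii A_\delta).
\]
The centralizers of $M_\delta$ in $G$ and $K$ are $Z_G(M_\delta)$ and $Z_K(M_\delta)$.

\begin{theorem}\label{thm:global}
For every $\delta\in(\R_{>0})^n$, the following hold.
\begin{enumerate}
    \item Formula \eqref{eq:Phi} below defines a bijection
    \[
        \Phi_\delta:Z_K(M_\delta)\backslash Z_G(M_\delta)\longrightarrow\mathscr S_\delta,
    \]
    which carries the subset $T\backslash T_\C$ onto $\mathscr R_\delta$.
    \item If $u\in\mathscr S_\delta$ and $1\leq i\leq n$, then
    \[
        \delta_{\infty,i}(u)=\alpha_i(-\kappa A_\delta),
        \qquad
        \mathrm{En}_i(u)=\pi\langle\omega_i-\kappa\omega_i,A_\delta\rangle.
    \]
\end{enumerate}
\end{theorem}

\subsection{Method and outline}

The proof of Theorem~\ref{thm:local} in \cite{LMNSWX} first propagates finite energy along the Dynkin diagram. It then passes to projective curves through the Toda--flag correspondence, and extends these across the puncture by a zero-counting estimate and Picard's theorem. In Section~\ref{sec:local} we work with the equation itself. After subtracting twice the potential of its own density, a finite-energy component $u_i$ becomes subharmonic, and the mean value inequality bounds it by $-2\log|z|+O(1)$. This one observation gives both finite energy of the neighboring components and a representation formula for $u_i$. The Brezis--Merle estimate \cite{BM}, whose short proof we include, and one weighted sum of the components complete the argument.

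For Theorem~\ref{thm:global} we use the coordinate $w=\log z$. In Section~\ref{sec:iwasawa} we recall how a constant connection produces solutions through the Iwasawa decomposition. In Section~\ref{sec:gauge} we show that every $u\in\mathscr S_\delta$ arises from the constant connection determined by $\delta$. The idea of exploiting bounded holomorphic invariants comes from \cite{LWY,LNW,KLNW}, and gauging by root height is due to Drinfeld--Sokolov \cite{DS}. We merge the two into a single induction that ends at the desired connection, so that no invariants have to be computed or matched with a model. In Section~\ref{sec:classification} we read off the parameter space and the radial solutions from the Cartan decomposition, and the behavior at infinity from the Bruhat decomposition.

Only textbook results are used without proof, and they are stated where they are needed. Remark~\ref{rem:comparison} gives further attributions.

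\section{Subharmonic extension and conical singularities}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. We need three facts from potential theory \cite[Sections~3.6 and~3.7]{Ransford}. A subharmonic function on a punctured disc that is bounded above near the puncture extends subharmonically to the disc. The distributional Laplacian of a subharmonic function $\not\equiv-\infty$ is a locally finite positive measure. A distribution with zero Laplacian is a harmonic function (Weyl's lemma).

Let $u$ solve \eqref{eq:toda} on $\D^*$. Put $U=\{|z|<1/2\}$ and $U^*=U\setminus\{0\}$, and let $\lambda$ be Lebesgue measure. Whenever $e^{u_i}$ is integrable near $0$, and hence on $U$, define
\[
    V_i(z)=\frac2\pi\int_U\log\frac1{|z-\zeta|}\,e^{u_i(\zeta)}\,\dd\lambda(\zeta),
    \qquad z\in U.
\]
Then $\Delta V_i=-4e^{u_i}$ as distributions on $U$, and $V_i$ is smooth on $U^*$. Since $U$ has diameter $1$, we have $V_i\geq0$.

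\begin{lemma}\label{lem:representation}
If $e^{u_i}\in L^1(U)$, then $e^{u_j}\in L^1(U)$ for every $j$ with $c_{ij}\neq0$. Moreover, there are a number $\delta_i\geq0$ and a harmonic function $\eta_i$ on $U$ such that
\begin{equation}\label{eq:representation}
    u_i=2(\delta_i-1)\log|z|+\sum_{j:\,c_{ij}\neq0}c_{ij}V_j+\eta_i
    \qquad\text{on }U^*.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=u_i-2V_i$. Since $c_{ii}=2$ and $c_{ij}\leq0$ for $j\neq i$,
\[
    \Delta s=4\sum_{j\neq i}|c_{ij}|e^{u_j}\geq0\qquad\text{on }U^*.
\]
Thus $e^s$ is subharmonic on $U^*$, and $e^s\leq e^{u_i}$. For $0<|z|<1/4$, the mean value inequality gives
\[
    \frac\pi4|z|^2e^{s(z)}
    \leq\int_{|\zeta-z|<|z|/2}e^{s}\,\dd\lambda
    \leq\int_Ue^{u_i}\,\dd\lambda.
\]
So $s+2\log|z|$ is bounded above near $0$ and extends subharmonically to $U$. The Laplacian of the extension is a locally finite positive measure. It consists of the density $4\sum_{j\neq i}|c_{ij}|e^{u_j}$ on $U^*$ and a point mass at $0$, whose weight we call $4\pi\delta_i\geq0$. Local finiteness is the first assertion, and Weyl's lemma gives \eqref{eq:representation}.
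\end{proof}

\begin{lemma}\label{lem:continuity}
If $\delta_i>0$ in Lemma~\ref{lem:representation}, then $V_i$ is continuous on $U$.
\end{lemma}

\begin{proof}
We first show, following Brezis--Merle \cite{BM}, that $e^{pV_i}$ is integrable near $0$ for every $p>0$. Choose $r<1/2$ so small that $m=\int_{|\zeta|<r}e^{u_i}\dd\lambda<\pi/p$. On $|z|<r/2$, the contribution of $|\zeta|\geq r$ to $V_i(z)$ is bounded. Jensen's inequality for the probability measure $m^{-1}e^{u_i}\dd\lambda$ on $|\zeta|<r$ therefore yields
\[
    e^{pV_i(z)}\leq\frac Cm\int_{|\zeta|<r}|z-\zeta|^{-2pm/\pi}e^{u_i(\zeta)}\,\dd\lambda(\zeta),
    \qquad |z|<r/2.
\]
The right side is integrable in $z$ by Fubini's theorem, because $2pm/\pi<2$.

By \eqref{eq:representation} and $V_j\geq0$, we have $e^{u_i}\leq C|z|^{2\delta_i-2}e^{2V_i}$ near $0$. As $\delta_i>0$, H\"older's inequality shows that $e^{u_i}\in L^q(U)$ for some $q>1$. The logarithmic kernel lies locally in $L^{q/(q-1)}$, so the convolution $V_i$ is continuous.
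\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The Dynkin diagram is connected, so repeated use of Lemma~\ref{lem:representation} gives $e^{u_i}\in L^1(U)$ and \eqref{eq:representation} for every $i$. We claim that $I=\{i:\delta_i=0\}$ is empty.

Write the sum of the positive roots as $\sum_ir_i\alpha_i$, with all $r_i>0$. It takes the value $2$ on each simple coroot, so $\sum_ir_ic_{ij}=2$ for all $j$. For $j\in I$, the terms with $i\notin I$ are nonpositive, and hence $\sum_{i\in I}r_ic_{ij}\geq0$. For $j\notin I$, the function $V_j$ is bounded near $0$ by Lemma~\ref{lem:continuity}. Since every $V_j\geq0$, we obtain from \eqref{eq:representation}
\[
    \sum_{i\in I}r_i\bigl(u_i+2\log|z|\bigr)
    =\sum_{j=1}^n\Bigl(\sum_{i\in I}r_ic_{ij}\Bigr)V_j+\sum_{i\in I}r_i\eta_i
    \geq-C
    \qquad\text{near }0.
\]
If $I\neq\emptyset$, it follows that $\max_{i\in I}e^{u_i}\geq\varepsilon|z|^{-2}$ near $0$ for some $\varepsilon>0$, which contradicts integrability.

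Thus all $\delta_i$ are positive and all $V_j$ are continuous. By \eqref{eq:representation}, each $u_i-2(\delta_i-1)\log|z|$ has a finite limit at $0$.
\end{proof}

\begin{remark}\label{rem:general-matrix}
The same proof, with $c_{ii}V_i$ in place of $2V_i$, applies to any irreducible real matrix $(c_{ij})$ that has nonpositive off-diagonal entries and admits weights $r_i>0$ with $\sum_ir_ic_{ij}\geq0$ for all $j$. (These conditions imply $c_{ii}\geq0$.) In particular, Theorem~\ref{thm:local} also holds for indecomposable Cartan matrices of affine type. Such weights do not exist for the matrix in the cusp example of \cite[Remark~2.3]{LMNSWX}.
\end{remark}

\section{Toda connections and Iwasawa projections}\label{sec:iwasawa}

We now fix $\delta$, abbreviate $A=A_\delta$, and construct a family of solutions on the universal cover of $\C^*$. The construction is a special case of the classical description of Toda solutions by holomorphic data; compare \cite[Section~3]{KLNW} and \cite[Section~1]{SWX}. We prove the part that we need.

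\subsection{The equation on the universal cover}

Write $z=e^w$ with $w=t+\ii\theta$, and from now on let $\partial$, $\bar\partial$ and $\Delta$ refer to $w$. All limits as $t\to\pm\infty$ are understood to be uniform in $\theta$. To $u$ we attach the map $H:\C\to\mathfrak a$ defined by
\begin{equation}\label{eq:u-H}
    2\alpha_i(H(w))=u_i(e^w)+2t,\qquad 1\leq i\leq n.
\end{equation}
This identifies the solutions of \eqref{eq:toda} on $\C^*$ with the $2\pi\ii$-periodic solutions of
\begin{equation}\label{eq:toda-H}
    2\partial\bar\partial H=-\sum_{j=1}^ne^{2\alpha_j(H)}\hh_j.
\end{equation}
The solution has cone exponents $\delta$ at $0$ if and only if $H-tA$ has a limit in $\mathfrak a$ as $t\to-\infty$. Passing to the coordinate $1/z$ replaces $H(w)$ by $H(-w)$.

\subsection{Lie-theoretic preliminaries}

Put $\mathfrak g_0=\mathfrak h$, and for $k\neq0$ let $\mathfrak g_k$ be the sum of the root spaces of height $k$. Set $\mathfrak n_+=\mathfrak g_{\geq1}$, $\mathfrak n_-=\mathfrak g_{\leq-1}$ and $\mathfrak b_-=\mathfrak g_{\leq0}$, with groups $N_\pm=\exp\mathfrak n_\pm$ and $B_-=T_\C N_-$. Let $\sigma$ be the conjugation of $\mathfrak g$ with respect to $\mathfrak k$. It is $-1$ on $\mathfrak a$ and interchanges $\mathfrak n_+$ and $\mathfrak n_-$. Choose root vectors $\ee_i,\ff_i$ for $\alpha_i,-\alpha_i$ such that $[\ee_i,\ff_i]=\hh_i$ and $\sigma\ee_i=-\ff_i$, and put
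\[
    \ee=\sum_i\ee_i,\qquad\Lambda=A+\ee.
\]

We use three standard decompositions \cite[Chapters~VI and~VII]{Knapp}.
\begin{itemize}
    \item (Iwasawa) The map $K\times\mathfrak a\times N_-\to G$, $(k,X,b)\mapsto ke^Xb$, is a diffeomorphism.
    \item (Cartan) Each coset in $K\backslash G$ equals $Ke^X$ for exactly one $X\in\ii\,\mathfrak k$.
    \item (Bruhat) The sets $N_-\dot sB_-$ cover $G$, where $s$ runs over the Weyl group and $\dot s\in K$ represents $s$.
\end{itemize}
The Iwasawa projection $\mathcal H:G\to\mathfrak a$ is given by $\mathcal H(ke^Xb)=X$. Since $T_\C$ normalizes $N_-$,
\begin{equation}\label{eq:iwasawa-rules}
    \mathcal H(kgb)=\mathcal H(g)+\mathcal H(b),
    \qquad \mathcal H(e^{wX})=tX
\end{equation}
for $k\in K$, $g\in G$, $b\in B_-$ and $X\in\mathfrak a$. We also record two well-known facts.

\begin{lemma}\label{lem:algebra}
The map $\ad\ee$ is injective on $\mathfrak n_-$, and there is $\nu\in N_+$ with $\Ad_\nu\Lambda=A$.
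\end{lemma}

\begin{proof}
Let $\hh=\sum_ia_i\hh_i$ be the element on which every simple root equals $2$. Then $(\ee,\hh,\sum_ia_i\ff_i)$ is an $\mathfrak{sl}_2$-triple. Hence the eigenvalues of $\ad\hh$ on $\ker\ad\ee$ are nonnegative, whereas those on $\mathfrak n_-$ are negative.

For $k\geq1$, the map $\ad A$ is invertible on $\mathfrak g_k$, because all $\delta_i>0$. If $X,Y\in\mathfrak g_k$ and $[A,Y]=X$, then $\Ad_{\exp Y}$ sends $A+X+\mathfrak g_{\geq k+1}$ into $A+\mathfrak g_{\geq k+1}$. Starting from $\Lambda$ and taking $k=1,2,\ldots$ in turn produces $\nu$.
\end{proof}

\subsection{Connections and model solutions}

A connection is a smooth $\mathfrak g$-valued one-form $\Omega=\Omega'\dd w+\Omega''\dd\bar w$ on $\C$. It is $\mathfrak k$-valued when $\Omega'=\sigma\Omega''$, and it is flat when
\begin{equation}\label{eq:flat}
    \partial\Omega''-\bar\partial\Omega'+[\Omega',\Omega'']=0.
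\end{equation}
As $\C$ is simply connected, the flat connections are exactly the forms $F^{-1}\dd F$ with $F:\C\to G$ smooth. Here $F$ is unique up to a constant left factor, and it can be chosen $K$-valued if the connection is $\mathfrak k$-valued \cite[Chapter~3]{Sharpe}. Replacing $F$ by $Fg$, for a smooth $g:\C\to G$, corresponds to the gauge action $\Omega^g=\Ad_{g^{-1}}\Omega+g^{-1}\dd g$, which preserves flatness.

For $Y:\C\to\mathfrak n_-$, the gauge action is given by the finite sum
\begin{equation}\label{eq:gauge-series}
    \Omega^{\exp Y}=\Omega+\sum_{m\geq0}\frac{(-\ad Y)^m}{(m+1)!}\bigl(\dd Y+[\Omega,Y]\bigr).
\end{equation}
In particular, if $\Omega'$, $\Omega''$ and $Y$ take values in $\ee+\mathfrak b_-$, $\mathfrak n_-$ and $\mathfrak g_{\leq-k-1}$ respectively, where $k\geq0$, then
\begin{equation}\label{eq:gauge-leading}
    \Omega^{\exp Y}\equiv\Omega+[\ee,Y]\,\dd w\pmod{\mathfrak g_{\leq-k-1}}.
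\end{equation}

For a smooth map $H:\C\to\mathfrak a$, consider the $\mathfrak k$-valued Toda connection $\Theta_H$ and its transform $\Omega_H=\Theta_H^{\exp H}$:
\begin{align*}
    \Theta_H&=\Bigl(\partial H+\sum_ie^{\alpha_i(H)}\ee_i\Bigr)\dd w
        -\Bigl(\bar\partial H+\sum_ie^{\alpha_i(H)}\ff_i\Bigr)\dd\bar w,\\
    \Omega_H&=(\ee+2\partial H)\,\dd w-\sum_ie^{2\alpha_i(H)}\ff_i\,\dd\bar w.
\end{align*}
In \eqref{eq:flat} for $\Omega_H$, the terms containing $\ff_i$ cancel, and what remains is \eqref{eq:toda-H}. So either connection is flat if and only if $H$ solves \eqref{eq:toda-H}.

With $\nu$ as in Lemma~\ref{lem:algebra}, define for $c\in G$
\begin{equation}\label{eq:model}
    F_c(w)=ce^{wA}\nu,\qquad H_c(w)=\mathcal H(F_c(w)).
\end{equation}
The maps $F_c$ are precisely the solutions of $F^{-1}\dd F=\Lambda\,\dd w$.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
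    \item A smooth map $H:\C\to\mathfrak a$ is one of the $H_c$ if and only if $\Omega_H=(\Lambda\,\dd w)^b$ for some smooth $b:\C\to N_-$. In particular, every $H_c$ solves \eqref{eq:toda-H}.
    \item We have $H_c=H_{c'}$ if and only if $Kc=Kc'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $H=H_c$. The Iwasawa decomposition gives $F_cb=\Psi e^H$ with smooth maps $\Psi:\C\to K$ and $b:\C\to N_-$. The connection $(\Lambda\,\dd w)^b$ takes values in $(\ee+\mathfrak b_-)\dd w+\mathfrak n_-\dd\bar w$. Its transform by $e^{-H}$ is $\Theta=\Psi^{-1}\dd\Psi$, which therefore satisfies
\[
    \Theta'\in\sum_ie^{\alpha_i(H)}\ee_i+\mathfrak b_-,
    \qquad \Theta''\in-\bar\partial H+\mathfrak n_-.
\]
Since $\Theta$ is $\mathfrak k$-valued, we also have $\Theta'=\sigma\Theta''\in\partial H+\mathfrak n_+$. Together these conditions force $\Theta=\Theta_H$, that is, $(\Lambda\,\dd w)^b=\Omega_H$.

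Conversely, suppose $\Omega_H=(\Lambda\,\dd w)^b$. Then $\Theta_H$ is flat, so $\Theta_H=\Psi^{-1}\dd\Psi$ for some $\Psi:\C\to K$. The map $F=\Psi e^Hb^{-1}$ satisfies $F^{-1}\dd F=\Lambda\,\dd w$. Hence $F=F_c$ for some $c$, and $H=\mathcal H(F)=H_c$.

(2) Clearly $H_c$ depends only on $Kc$. Suppose $H_c=H_{c'}=H$, and write $F_cb=\Psi e^H$ and $F_{c'}b'=\Psi'e^H$ as above. By the proof of (1), the map $b'b^{-1}=\exp Y$, with $Y:\C\to\mathfrak n_-$, fixes $\Lambda\,\dd w$. If $Y\not\equiv0$, then \eqref{eq:gauge-leading} shows that $\ad\ee$ annihilates the nonzero component of $Y$ of greatest height, contrary to Lemma~\ref{lem:algebra}. Thus $b=b'$, and $c'c^{-1}=\Psi'\Psi^{-1}\in K$.
\end{proof}

\section{Reduction to a constant connection}\label{sec:gauge}

The main step of the classification is to show that the models \eqref{eq:model} account for every finite-energy solution.

\begin{theorem}\label{thm:exhaustion}
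If $u\in\mathscr S_\delta$ and $H$ is given by \eqref{eq:u-H}, then $H=H_c$ for some $c\in G$.
\end{theorem}

Let $\mathcal B$ be the space of smooth functions $\phi:\C\to\C$ such that each partial derivative of $\phi$, of any order $\geq0$, is bounded on $\C$ and tends to $0$ as $t\to-\infty$. It is closed under products and differentiation. By Liouville's theorem, the only holomorphic function in $\mathcal B$ is zero. For a complex subspace $E\subset\mathfrak g$, we write $\mathcal B(E)=\mathcal B\otimes E$.

\begin{lemma}\label{lem:bounds}
In the setting of Theorem~\ref{thm:exhaustion}, we have $2\partial H-A\in\mathcal B(\mathfrak h)$ and $e^{2\alpha_j(H)}\in\mathcal B$ for all $j$.
\end{lemma}

\begin{proof}
There is a constant $L\in\mathfrak a$ such that $R=H-tA-L\to0$ as $t\to-\infty$. By \eqref{eq:toda-H},
\[
    \Delta R=-2\sum_je^{2\delta_jt}e^{2\alpha_j(L+R)}\hh_j.
\]
Suppose that the derivatives of $R$ of order at most $m$ tend to $0$ as $t\to-\infty$. Since $\delta_j>0$, the same then holds for $\Delta R$. Apply the interior gradient estimate \cite[Theorem~3.9]{GT}
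\[
    |\nabla\phi(w)|\leq C\sup_{|w'-w|<1}\bigl(|\phi(w')|+|\Delta\phi(w')|\bigr)
\]
to the derivatives $\phi$ of $R$ of order $m$. It shows that those of order $m+1$ tend to $0$ as well. By induction, the functions $2\partial H-A=2\partial R$ and $e^{2\alpha_j(H)}$ tend to $0$ with all their derivatives as $t\to-\infty$.

By Theorem~\ref{thm:local}, the solution is also conical at $\infty$. The same argument, applied to $H(-w)$ with its own cone exponents, shows that these functions and their derivatives stay bounded as $t\to+\infty$. On each strip $|t|\leq t_0$ they are bounded by periodicity.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $\Omega=(\Lambda+P)\dd w+Q\,\dd\bar w$ be flat, with $P\in\mathcal B(\mathfrak b_-)$ and $Q\in\mathcal B(\mathfrak n_-)$. Then $\Omega^b=\Lambda\,\dd w$ for some smooth $b:\C\to N_-$.
\end{lemma}

\begin{proof}
Consider the condition
\begin{equation}\label{eq:depth}
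    P\in\mathcal B(\mathfrak g_{\leq-k}),\qquad Q\in\mathcal B(\mathfrak g_{\leq-k-1}).
\end{equation}
It holds for $k=0$, and for large $k$ it says that $\Omega=\Lambda\,\dd w$. It therefore suffices to pass from $k$ to $k+1$ by an $N_-$-valued gauge transformation. We indicate components in the height grading by subscripts.

Choose any complex subspace $E$ with $\mathfrak g_{-k}=[\ee,\mathfrak g_{-k-1}]\oplus E$, and then $Y\in\mathcal B(\mathfrak g_{-k-1})$ with $P_{-k}+[\ee,Y]\in\mathcal B(E)$. By \eqref{eq:gauge-series} and \eqref{eq:gauge-leading}, after replacing $\Omega$ by $\Omega^{\exp Y}$ we still have \eqref{eq:depth}, and now $P_{-k}\in\mathcal B(E)$. The part of height $-k$ of the flatness equation \eqref{eq:flat} reads
\[
    \bar\partial P_{-k}=[\ee,Q_{-k-1}].
\]
The two sides lie in complementary subspaces, so both vanish. Then $P_{-k}=0$ by Liouville's theorem, and $Q_{-k-1}=0$ by Lemma~\ref{lem:algebra}. This is \eqref{eq:depth} for $k+1$.
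\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exhaustion}]
By Lemma~\ref{lem:bounds}, the flat connection $\Omega_H$ satisfies the hypotheses of Lemma~\ref{lem:liouville}, with $P=2\partial H-A$ and $Q=-\sum_je^{2\alpha_j(H)}\ff_j$. Thus $\Omega_H=(\Lambda\,\dd w)^{b^{-1}}$, and Proposition~\ref{prop:model}(1) applies.
\end{proof}

\section{Parametrization and total energies}\label{sec:classification}

To prove Theorem~\ref{thm:global}, it remains to find the asymptotics of $H_c$ and to decide when $H_c$ is periodic or independent of $\theta$.

\begin{lemma}\label{lem:asymptotics}
For every $c\in G$, the map $H_c-tA$ has a limit in $\mathfrak a$ as $t\to-\infty$, and $H_c-t\kappa A$ has a limit in $\mathfrak a$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:iwasawa-rules}, we have $H_c(w)=\mathcal H(c\,e^{wA}\nu e^{-wA})+tA$. Positive roots are positive on $A$, so $e^{wA}\nu e^{-wA}\to1$ as $t\to-\infty$. This gives the first limit.

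For the second, use the Bruhat decomposition to write $\nu=m\dot sb$ with $m\in N_-$ and $b\in B_-$. From $\Ad_\nu\Lambda=A$ we get
\[
    \Ad_b\Lambda=\Ad_{\dot s^{-1}}\Ad_{m^{-1}}A\in\Ad_{\dot s^{-1}}\mathfrak b_-.
\]
Every $\ee_i$-coefficient of $\Ad_b\Lambda$ is nonzero, since on $\mathfrak g_{\leq1}$ the group $N_-$ preserves these coefficients and $T_\C$ rescales them. Hence $s\alpha_i$ is a negative root for every $i$, which means that $s=\kappa$. Now $F_c(w)=c\,(e^{wA}me^{-wA})\,\dot\kappa\,e^{w\kappa A}b$, so
\[
    H_c(w)=\mathcal H\bigl(c\,e^{wA}me^{-wA}\dot\kappa\bigr)+t\kappa A+\mathcal H(b).
\]
Finally, $e^{wA}me^{-wA}\to1$ as $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(1)]
For $\tau\in\R$, put $k_\tau=\exp(\ii\,\tau A)\in T$, so that $k_{2\pi}=M_\delta$. We have $H_c(w+\ii\,\tau)=H_{ck_\tau}(w)$. By Proposition~\ref{prop:model}(2),
\begin{equation}\label{eq:period}
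    H_c(\,\cdot\,+\ii\,\tau)=H_c\quad\Longleftrightarrow\quad Kck_\tau=Kc.
\end{equation}
This condition holds whenever $c$ commutes with $k_\tau$. If $c=e^X$ with $X\in\ii\,\mathfrak k$, then $Kck_\tau=K\exp(\Ad_{k_\tau^{-1}}X)$. In that case, by the Cartan decomposition, the condition is equivalent to $\Ad_{k_\tau}X=X$.

Let $c\in Z_G(M_\delta)$. Then $H_c$ is a $2\pi\ii$-periodic solution of \eqref{eq:toda-H}, so
\begin{equation}\label{eq:Phi}
    \Phi_\delta([c])=u,\qquad
    u_i(e^w)=2\alpha_i\bigl(\mathcal H(ce^{wA}\nu)\bigr)-2\operatorname{Re}w,
\end{equation}
is a solution on $\C^*$. By Lemma~\ref{lem:asymptotics}, it has cone exponents $\delta_i$ at $0$ and $\alpha_i(-\kappa A)>0$ at $\infty$. Its energies are therefore finite, and $u\in\mathscr S_\delta$. Since $K\cap Z_G(M_\delta)=Z_K(M_\delta)$, Proposition~\ref{prop:model}(2) shows that $\Phi_\delta$ is well defined and injective. If $c\in T_\C$, then \eqref{eq:period} holds for all $\tau$, and $u\in\mathscr R_\delta$.

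Conversely, let $u\in\mathscr S_\delta$. By Theorem~\ref{thm:exhaustion} and the Cartan decomposition, $H=H_c$ with $c=e^X$ and $X\in\ii\,\mathfrak k$. Periodicity gives $\Ad_{M_\delta}X=X$. Thus $c\in Z_G(M_\delta)$ and $u=\Phi_\delta([c])$. If $u\in\mathscr R_\delta$, then $\Ad_{k_\tau}X=X$ for all $\tau$, so $[A,X]=0$. No root vanishes on $A$, and hence $X\in\mathfrak h$ and $c\in T_\C$. As $K\cap T_\C=T$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(2)]
The exponents $\delta_{\infty,i}(u)=\alpha_i(-\kappa A)$ were found in the proof of part~(1). Let $m_i(t)$ be the mean of $\omega_i(H(t+\ii\,\theta))$ over $0\leq\theta\leq2\pi$. Equation \eqref{eq:toda-H} gives
\[
    -\pi m_i''(t)=\int_0^{2\pi}e^{2\alpha_i(H)}\,\dd\theta
    =\int_0^{2\pi}e^{u_i(e^{w})}e^{2t}\,\dd\theta.
\]
In particular $m_i'$ is monotone, so at each end it has the same limit as $m_i(t)/t$. By Lemma~\ref{lem:asymptotics}, these limits are $\omega_i(A)$ at $-\infty$ and $\omega_i(\kappa A)$ at $+\infty$. Integrating over $t\in\R$, we conclude that
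\[
    \mathrm{En}_i(u)=\pi\bigl(\omega_i(A)-\omega_i(\kappa A)\bigr)
    =\pi\langle\omega_i-\kappa\omega_i,A\rangle.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:same-map}
The map \eqref{eq:Phi} is the bijection constructed in \cite[Section~7]{LMNSWX}, where the solution attached to $c$ consists of the Fubini--Study forms induced by the flag curve $F_c(w)B_-$. Indeed, lift $F_c$ to the simply connected cover of $G$, and let $\xi_i$ be a unit vector of lowest weight $-\omega_i$ in a fundamental representation, for a norm invariant under the compact form. Then $\|F_c\xi_i\|=e^{-\omega_i(H_c)}$, and \eqref{eq:toda-H} gives $\partial\bar\partial\log\|F_c\xi_i\|^2=e^{2\alpha_i(H_c)}$.
\end{remark}

\begin{remark}\label{rem:comparison}
In Section~\ref{sec:local}, the plan of spreading finite energy along the Dynkin diagram is taken from \cite[Section~2]{LMNSWX}, where it is carried out with circular means. The closest precedent for excluding $\delta_i=0$ by potential theory is \cite[Proposition~7.1]{JLW}, in type $A_n$.

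Derivative bounds like those of Lemma~\ref{lem:bounds} appear in \cite{LWY}, \cite[Proposition~5.1]{KLNW} and \cite[Section~2.1]{NieW}. The holomorphic functions $P_{-k}$ in Lemma~\ref{lem:liouville} take the place of the $W$-invariants of \cite{KLNW}. In that paper, the invariants of a solution are computed and then matched with a model through a local holomorphic representation. In \cite{LMNSWX}, the developing curve is first made algebraic, using Chow's theorem and the triviality of a torsor. Its normal form in the Kostant slice is then shown to be constant, and the constant is identified afterwards. Because our normalization is centered at $\Lambda$, each $P_{-k}$ is simply zero, and none of these steps is needed. The monodromy and the radial solutions also require no separate analysis.

Finally, the element $\nu$ and the appearance of $\kappa$ go back to Kostant's solution of the Toda lattice \cite{Kostant}, on which the energy computation in \cite{KLNW} relies. The Bruhat argument in Lemma~\ref{lem:asymptotics} is the one in the proof of \cite[Proposition~6.5]{LMNSWX}, applied to $N_-$ instead of $N_+$.
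\end{remark}

\end{document}
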